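\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\mse}{\mathsf{MSE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\theta^\star}
\newcommand{\hth}{\widehat\theta}

\title{The Exact Mean Squared Error of Maximum Likelihood\\ for Thurstone Choice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximum likelihood estimation of the strengths of $n$ items under a Thurstone choice model, when only the winner of each comparison set is observed. Vojnovi\'c and Yun bounded the mean squared error from above in terms of algebraic connectivity, and from below by a Cram\'er--Rao bound that involves the whole Laplacian spectrum. These bounds can differ by a power of $n$.

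We close this gap. Let $J$ be the Fisher information matrix. For every log-concave noise density, every connected design and every parameter vector away from the boundary of the parameter set, the mean squared error equals $\tr(J^\dagger)/n$ up to a factor $(1+O(\lambda_2(J)^{-1/2}))^2$. The Cram\'er--Rao bound is thus attained with constant one as soon as $\lambda_2(J)\to\infty$. There is no logarithmic factor and no condition on the degrees, and the density need not be smooth. We show that no estimator does better, and that the condition $\lambda_2(J)\to\infty$ cannot be relaxed for maximum likelihood.

As an application, we show that over any fixed range of strengths, larger comparison sets eventually increase the minimax error under Gaussian or uniform noise.
\end{abstract}

\section{Introduction}

In a Thurstone choice model, each item of a comparison set receives a performance equal to its strength plus independent noise, and the item with the best performance is chosen. Double-exponential noise gives the Luce model and, for pairs, the Bradley--Terry model. We ask how accurately maximum likelihood recovers the strengths of $n$ items from $m$ observed choices.

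The main result of \citet[Section~3.2]{VY} is an upper bound for general noise and general comparison sets. It is stated in terms of a weighted Laplacian $L_{w^\star}$ of the design, and holds under regularity conditions {\bf A1}--{\bf A3}. Up to constants of the model, it says that if $\lambda_2(L_{w^\star})\gtrsim n\log(n)/m$, then with probability at least $1-3/n$,
\begin{equation}\label{eq:VY}
\mse\lesssim \frac{n\log n}{m\,\lambda_2(L_{w^\star})^2}.
\end{equation}
Their lower bound, for unbiased estimators, is of order $m^{-1}\sum_{i\ge2}1/\lambda_i(L_{w^\star})$. The two differ by a logarithm on the best connected designs, and by much more when the design has a bottleneck or unequal degrees.

Our contributions are as follows.

We show that the Cram\'er--Rao expression is the true error (Theorem~\ref{thm:main}). For every connected design, the estimator differs from its linearization by a vector whose expected squared Fisher norm is $O(\tr J^\dagger)$. Hence
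\[
\E[\mse]=(1+o(1))\,\frac{\tr J^\dagger}{n}\qquad\text{whenever }\lambda_2(J)\to\infty .
\]
The hypothesis of \eqref{eq:VY} amounts to $\lambda_2(J)\gtrsim\log n$, so we reach a sharper conclusion from fewer observations. The result holds under {\bf A1}--{\bf A3}. It also holds for every log-concave noise density, with explicit dependence on the noise and on the sizes of the comparison sets (Proposition~\ref{prop:lc}).

We prove two converses. The leading term is a local minimax lower bound for all estimators, biased or not (Theorem~\ref{thm:lower}). Moreover, for every $\lambda>0$ there are designs with $\lambda_2(J)\asymp\lambda$ on which maximum likelihood loses a factor $1+c/\lambda$, although $\tr(J^\dagger)/n\to0$ (Theorem~\ref{thm:sharp}).

Finally, we revisit the effect of the size $k$ of the comparison sets (Section~\ref{sec:disc}). Near equal strengths, the error decreases with $k$, as fast as $1/k^2$ for uniform noise \citep{VY}. Over strengths in $[-b,b]$, we find that it grows like $e^{2b\sqrt{2\log k}}/\log k$ for Gaussian noise. For uniform noise the gain stops at $k\asymp1/b$, after which the error grows exponentially.

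\subsection{Related Work}

\citet{HOX} obtained a connectivity upper bound and a Cram\'er--Rao lower bound for the Plackett--Luce model. \citet{Shah} proved an upper bound of order $1/\lambda_2(J)$ for strongly log-concave models, and conjectured that the minimax error for pair comparisons is of order $\tr(J^\dagger)/n$. Our results confirm this for log-concave noise on all designs for which $\lambda_2(J)$ exceeds a constant.

Most later work concerns the Bradley--Terry model. \citet{HOS} determined the minimax rate, attained by weighted least squares, when each pair is compared many times. \citet{GSZ} found the exact constant in the squared error of maximum likelihood on Erd\H{o}s--R\'enyi graphs of at least polylogarithmic degree, and matched it using the van Trees inequality. For general designs, \citet{Chen} bounded pairwise errors by effective resistances under a compatibility condition, and \citet{LiXu} obtained the trace rate up to logarithms above a design-dependent sample size. \citet{YM} bounded the maximum error by $\log^{3/2}(n)/\sqrt{\lambda_2(J)}$.

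The closest result is that of \citet{HLX}. For the Bradley--Terry model with $\lambda_2(J)\gg\log^2n$, their pairwise bound gives
\begin{equation}\label{eq:HLX}
\mse\lesssim \frac{\tr J^\dagger}{n}\log n+\frac{\log^4n}{\lambda_2(J)^2}.
\end{equation}
Our remainder is a fraction of the leading term on every design, and contains no logarithm. Unlike these papers, we do not bound individual coordinates. For sets of more than two items, \citet{FLWY} and \citet{HX} proved asymptotic normality in Luce-type models on random or sufficiently balanced designs.

Our proof borrows several ideas. Like \citet{HLX}, we expand around one Fisher scoring step from the true parameter. Level sets of the error are used, in a different way, by \citet{YM}. We also use the offset symmetrization of \citet{LRS}, the entropy argument of \citet{KL}, and the barrier method of \citet{BSS} in the randomized form of \citet{CMP}.

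\subsection{Organization of the Paper}

Section~\ref{sec:defs} sets up the problem and proves two lemmas. Section~\ref{sec:mle} contains the main theorem and the lower bounds. Section~\ref{sec:disc} treats the size of the comparison sets, and Section~\ref{sec:conc} concludes. Background facts and the remaining proofs are in the Appendix.

\section{Problem Formulation and Notation}\label{sec:defs}

The observations $(S_t,y_t)$, $t=1,\dots,m$, are independent. Each $S_t\subseteq\{1,\dots,n\}$ is either fixed or random with a law that does not involve the parameter. Its size lies in a set $K\subseteq\{2,\dots,n\}$. Given $S_t=S$, item $y\in S$ is chosen with probability
\[
p_{y,S}(\theta)=\int f(z-\theta_y)\prod_{j\in S\setminus\{y\}}F(z-\theta_j)\,dz,
\]
where the noise distribution $F$ and its density $f$ are known. As in \citet{VY}, the parameter set is $\Theta=\{\theta\in[-b,b]^n:\one^\top\theta=0\}$ and the true parameter is $\ts\in\Theta$. The estimator $\hth$ is any maximizer over $\Theta$ of $\ell(\theta)=\sum_t\log p_{y_t,S_t}(\theta)$, and $\mse(\hth,\ts)=\|\hth-\ts\|_2^2/n$.

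Let $g_{y,S}=\nabla\log p_{y,S}$. The Fisher information is
\[
J(\theta)=\sum_t\E[J_{S_t}(\theta)],\qquad J_S=\sum_{y\in S}p_{y,S}\,g_{y,S}\,g_{y,S}^\top .
\]
We write $J=J(\ts)$ and denote its pseudoinverse by $J^\dagger$. We always assume that its second smallest eigenvalue $\lambda_2(J)$ is positive.

For a vector $v$ we write $v_{ij}=v_i-v_j$, $\osc(v)=\max_{i,j}v_{ij}$ and $\|v\|_A^2=v^\top Av$. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, are universal unless stated otherwise.

\subsection{Laplacian Matrices and Effective Resistances}

A \emph{Laplacian} is a symmetric matrix $L$ with $\|v\|_L^2=\sum_{i<j}c_{ij}v_{ij}^2$ for some weights $c_{ij}\ge0$. Let $L_S$ have unit weights on the pairs in $S$. For a weight function $w$, let $L_w=\frac nm\sum_t\E[w(|S_t|)L_{S_t}]$. The weight function in \eqref{eq:VY} is $w^\star(k)=(k\int f^2F^{k-2})^2$, for which $J_S(0)=w^\star(|S|)L_S$.

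We shall see that $J$ is a Laplacian. Its effective resistances $R_{ij}=\|e_i-e_j\|_{J^\dagger}^2$ form a metric, and the maximum principle gives $\osc(J^\dagger(e_i-e_j))=R_{ij}$ \citep[Chapter~2]{LP}. Since $\sum_iR_{io}=\tr J^\dagger+nJ^\dagger_{oo}$, we can fix an item $o$ such that
\[
G_i:=R_{io}\qquad\text{satisfies}\qquad T:=\sum_iG_i\le2\tr J^\dagger .
\]
Let $V=\{v:v_o=0\}$. Let $U$ be the Gaussian vector in $V$ with density proportional to $e^{-\|v\|_J^2/2}$, so that $\E[U_{ij}^2]=R_{ij}$ and $\E[U_i^2]=G_i$.

The next lemma is the reason why second-order terms are controlled by the trace.

\begin{lemma}\label{lem:res}
If $J$ and $L$ are Laplacians and $L\preceq\chi J$, then the weights of $L$ satisfy
\[
\sum_{i<j}c_{ij}R_{ij}^2\le\sum_{i<j}c_{ij}R_{ij}(G_i+G_j)\le16\chi T .
\]
\end{lemma}

\begin{proof}
The first inequality is the triangle inequality. For real $x,y$,
\[
\tfrac14(x-y)^2(x^2+y^2)\le(x|x|-y|y|)^2\le\tfrac43(x-y)(x^3-y^3).
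\]
The left inequality is checked by considering signs, and the right one is Cauchy--Schwarz for $\int_y^x2|z|dz$. With powers taken coordinatewise, it follows that
\[
\sum_{i<j}c_{ij}U_{ij}^2(U_i^2+U_j^2)\le4\chi\,\bigl\|U|U|\bigr\|_J^2\le\tfrac{16}3\chi\,(JU)^\top U^3 .
\]
Now take expectations. We have $\E[U_{ij}^2U_i^2]\ge R_{ij}G_i$, and integration by parts gives $\E[(JU)_iU_i^3]=3G_i$.
\end{proof}

\subsection{Conditions and a Key Lemma}

We assume that the choice probabilities are positive and continuously differentiable on $[-b,b]^n$. Let $h>0$ and $\chi\ge1$ be such that $\|\ts\|_\infty\le b-1/h$ and the following hold for all $S$ with $|S|\in K$ and all $y\in S$.
\begin{itemize}
\item[\bf B1] For all $\theta,\theta'\in[-b,b]^n$ there is a Laplacian $H$ with $g_{y,S}(\theta)-g_{y,S}(\theta')=H(\theta'-\theta)$.
\item[\bf B2] There is a symmetric nonnegative matrix $(\kappa_{ij})_{i,j\in S\setminus\{y\}}$, whose row sums $\kappa_j$ satisfy $\sum_j\kappa_j\le h^2$, such that for $j\in S\setminus\{y\}$ and $\|x\|_\infty,\|x'\|_\infty\le1/h$,
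\[
|\partial_j\log p_{y,S}(\ts+x)-\partial_j\log p_{y,S}(\ts+x')|\le\sum_{i\in S\setminus\{y\}}\kappa_{ij}|x_{yi}-x'_{yi}| .
\]
\item[\bf B3] The seminorm $N_{y,S}(v)=(\sum_j\kappa_jv_{yj}^2)^{1/2}$ satisfies, for all $v$,
\[
|g_{y,S}(\ts)^\top v|\le N_{y,S}(v),\qquad \sum_{y\in S}p_{y,S}(\ts)N_{y,S}(v)^2\le\chi\|v\|^2_{J_S(\ts)} .
\]
\end{itemize}
Thus $1/h$ is the scale on which the model is nearly linear, and $\chi$ compares the Lipschitz constants of the score with the Fisher information. No lower bound on the curvature of an individual term of $\ell$ is required.

The key lemma splits the error into small pieces, each of which satisfies its own optimality inequality. This avoids a bound on the maximum error, which would cost a factor $\log n$.

\begin{lemma}\label{lem:slice}
Assume {\bf B1}, and let $\theta^0\in\Theta$ and $0<s\le b$. Then $\hth-\theta^0$ is a sum of at most $Cb/s$ vectors $v$, each of which satisfies $\osc(v)\le s$, $\theta^0+v\in\Theta$ and $\nabla\ell(\theta^0+v)^\top v\ge0$.
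\end{lemma}

\begin{proof}
Let $u=\hth-\theta^0$. For $0\le\mu\le\|u\|_1/2$, let $a(\mu),a'(\mu)\in[0,2b]$ be the smallest solutions of
\[
\sum_i\min(u_i^+,a)=\sum_i\min(u_i^-,a')=\mu .
\]
Both are continuous and increasing in $\mu$. The vector $u(\mu)$ obtained by clipping $u$ to $[-a'(\mu),a(\mu)]$ has zero sum, and it moves from $0$ to $u$. Divide the range of $\mu$ into at most $Cb/s$ intervals on which $a$ and $a'$ vary by at most $s/2$. The pieces $v$ are the increments of $u(\mu)$ over these intervals, so $\osc(v)\le s$.

Each piece has the form $v_i=\phi(u_i)$, where $\phi(0)=0$ and both $\phi(z)$ and $z-\phi(z)$ are nondecreasing. Hence $\theta^0+v$ and $\hth-v$ lie in $\Theta$, and optimality gives $\nabla\ell(\hth)^\top v\ge0$. By {\bf B1},
\[
(\nabla\ell(\theta^0+v)-\nabla\ell(\hth))^\top v=(u-v)^\top Hv
\]
for a Laplacian $H$. This is nonnegative because $(u-v)_{ij}v_{ij}\ge0$ for all $i,j$.
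\end{proof}

\section{Maximum Likelihood Estimation}\label{sec:mle}

We first state the main theorem and the models that it covers. We then prove it, and end with the lower bounds.

\subsection{The Mean Squared Error}

\begin{theorem}\label{thm:main}
Under {\bf B1}--{\bf B3},
\begin{equation}\label{eq:main}
\E\bigl\|\hth-\ts-J^\dagger\nabla\ell(\ts)\bigr\|_J^2\le C\chi^4b^2h^4\tr J^\dagger .
\end{equation}
Consequently, with $\epsilon^2=C\chi^4b^2h^4/\lambda_2(J)$,
\begin{equation}\label{eq:mse}
(1-\epsilon)_+^2\,\frac{\tr J^\dagger}{n}\le\E[\mse(\hth,\ts)]\le(1+\epsilon)^2\,\frac{\tr J^\dagger}{n}.
\end{equation}
\end{theorem}

To apply the theorem, let $q_k(x)=\int f(z)F(z+x)^{k-1}dz$. This is the probability of beating $k-1$ equal rivals with an advantage $x$. Define
\[
h_k=\frac{q_k'(-2b)}{q_k(-2b)},\qquad
\eta_k=\inf\frac{-\partial_jp_{i,S}(\theta)}{p_{i,S}(\theta)\,p_{j,S}(\theta)},\qquad
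w_b(k)=\frac{\eta_k^2\,q_k(-2b)}{k},
\]
where $|S|=k$ and the infimum is over $\theta\in[-b,b]^n$ and $i\ne j$ in $S$. At $b=0$ we have $w_b=w^\star$.

Of the conditions of \citet{VY} we need only two. On $[-b,b]^n$, for positive constants $A_1$ and $A_3$, condition {\bf A1} gives $\partial_i\partial_j\log p_{y,S}(\theta)\ge A_1\partial_i\partial_j\log p_{y,S}(0)\ge0$ for $i\ne j$, and condition {\bf A3} gives $p_{y,S}(\theta)\ge A_3p_{y,S}(0)$.

\begin{proposition}\label{prop:lc}
Let $\|\ts\|_\infty\le b-\delta$ with $\delta>0$.
\begin{itemize}
\item[(i)] Suppose that $f$ is log-concave and that its support is longer than $2b$. Let $\bar h=\max\{1/\delta,\max_{k\in K}h_k\}$. Then {\bf B1}--{\bf B3} hold with $h=C\bar h$ and $\chi=C\max_{k\in K}h_k/\eta_k\lesssim b\bar h$. Moreover, $1/\eta_k\le16(4b+1/h_k)$, and $J(\theta)\succeq\frac mnL_{w_b}$ on $\Theta$.
\item[(ii)] Suppose that the choice probabilities are twice continuously differentiable and satisfy {\bf A1} and {\bf A3}. Then {\bf B1}--{\bf B3} hold with $h$ and $\chi$ depending only on $F,K,b,\delta$. Moreover, $J\succeq A_1A_3\frac mnL_{w^\star}$.
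\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:lc}. The support condition in (i) says only that all choice probabilities are positive. Case (i) includes Gaussian, double-exponential, Laplace and uniform noise.

\begin{corollary}
Let $w=w_b$ in case (i) and $w=A_1A_3w^\star$ in case (ii). Then, for every $m$,
\[
\E[\mse(\hth,\ts)]\le\frac{(1+\epsilon)^2}{m}\sum_{i=2}^n\frac1{\lambda_i(L_w)},\qquad \epsilon^2\le\frac{D\,n}{m\,\lambda_2(L_w)},
\]
where $D$ depends only on $F,K,b,\delta$. In case (i) one can take $D=C(b\bar h)^6\bar h^2$.
\end{corollary}

We make three remarks before the proof.

First, in the Luce model with unit scale we have $h_k\le1$ and $\eta_k=1$. For $\delta\ge1$ this gives $\epsilon^2\lesssim b^2/\lambda_2(J)$, whatever the sizes of the comparison sets.

Second, the improvement can be polynomial in $n$. Consider two leagues of $n/2$ items, each playing a round robin, where every item also meets $d\le n/4$ items of the other league. Up to constants of the model, \eqref{eq:VY} gives $n\log(n)/d^2$, the bound of \citet{Shah} gives $1/d$, and \eqref{eq:HLX} gives $\log(n)/n+\log^4(n)/d^2$. Theorem~\ref{thm:main} gives $1/n$ for every $d\ge1$, with the exact constant when $d\to\infty$.

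Third, some margin $\delta$ is needed for \eqref{eq:mse}. If $n=2$ and $\ts$ is on the boundary, the constraint removes half of the error asymptotically. To cover all of $\Theta$ in case (i), it suffices to maximize over a slightly larger box.

\paragraph{Proof of Theorem~\ref{thm:main}}
The score $\nabla\ell(\ts)$ has mean zero and covariance $J$, so $\E\|J^\dagger\nabla\ell(\ts)\|_2^2=\tr J^\dagger$. Since $\lambda_2(J)\|v\|_2^2\le\|v\|_J^2$ for $v\perp\one$, \eqref{eq:mse} follows from \eqref{eq:main} by the triangle inequality.

To prove \eqref{eq:main}, rescale the parameter so that $h=1$; then $b\ge1$. Write $g_t(x)=g_{y_t,S_t}(\ts+x)$ and $N_t=N_{y_t,S_t}$, and note that $N_t(v)\le\osc(v)$. Define Laplacians $\widehat L$ and $L$ by
\[
\|v\|_{\widehat L}^2=\sum_tN_t(v)^2,\qquad L=\E[\widehat L],
\]
and let $c_{ij}$ be the weights of $L$. By {\bf B3}, $J\preceq L\preceq\chi J$.

\emph{Step 1: the mean of the score.} Fix $S$, suppress it from the notation, and measure arguments from $\ts$. Let $\|x\|_\infty\le1$. By {\bf B2} and Cauchy--Schwarz,
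\begin{equation}\label{eq:lip}
|(g_y(x)-g_y(0))^\top v|\le N_y(x)N_y(v).
\end{equation}
Let $\Delta_y=p_y(x)/p_y(0)-1$. Integrating \eqref{eq:lip} along the segment from $0$ to $x$ and using $N_y(x)\le2$, we get
\begin{equation}\label{eq:ratio}
|\Delta_y|\lesssim N_y(x),\qquad|\Delta_y-g_y(0)^\top x|\lesssim N_y(x)^2 .
\end{equation}
Since $\sum_yp_y(x)g_y(x)=0$,
\[
\sum_yp_y(0)g_y(x)+J_Sx=-\sum_yp_y(0)\bigl[\Delta_y\,(g_y(x)-g_y(0))+(\Delta_y-g_y(0)^\top x)\,g_y(0)\bigr].
\]
Therefore $\mu(x)=\sum_t\E[g_t(x)]$ satisfies
\begin{equation}\label{eq:drift}
|(\mu(x)+Jx)^\top v|\lesssim\sum_t\E[N_t(x)^2N_t(v)] .
\end{equation}
In particular, $-J$ is the derivative of $\mu$ at $0$. By {\bf B1}, $\mu_i$ is nondecreasing in $x_j$ for $j\ne i$. As $J\one=0$, this shows that $J$ is a Laplacian.

\emph{Step 2: the point of expansion.} Let $Z\in V$ be $J^\dagger\nabla\ell(\ts)$ shifted by a multiple of $\one$, and let $X$ be $Z$ clipped to $[-1/2,1/2]$. Put $\sigma_i^2=\min(G_i,1)$.

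The variable $Z_{ij}=\sum_tg_t(0)^\top J^\dagger(e_i-e_j)$ has variance $R_{ij}$. Its terms are independent and centered, and they are bounded by $R_{ij}$ by {\bf B3} and the maximum principle. If $G_i\le1$, expanding the product gives $\E[Z_{ij}^2Z_i^2]\le3R_{ij}G_i+R_{ij}G_i^2$, and Rosenthal's inequality gives $\E[Z_i^8]\lesssim G_i^4$. If $G_i>1$, we use $|X_i|\le1/2$ instead. In both cases,
\begin{equation}\label{eq:mom}
\E[Z_{ij}^2X_i^2]\le4R_{ij}G_i,\qquad\E[X_i^8]\lesssim\sigma_i^8 .
\end{equation}
Both $X_{ij}^4$ and $(Z-X)_{ij}^2$ are at most $4Z_{ij}^2(X_i^2+X_j^2)$. With $Q(x)=\sum_{i<j}c_{ij}x_{ij}^4$, Lemma~\ref{lem:res} gives
\begin{equation}\label{eq:clip}
\E\|Z-X\|_L^2+\E[Q(X)]\lesssim\chi T .
\end{equation}

\emph{Step 3: the fluctuation of the score.} Let $\varphi_t(x,v)=(g_t(x+v)-g_t(0))^\top v$. Because $X$ depends on the data, we need a bound that is uniform in $x$. It is proved in Appendix~\ref{app:fluct}.

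\begin{lemma}\label{lem:fluct}
Let $0<s\le1/(2\chi)$. There is a deterministic function $P(x)=\sum_{i\ne o}\beta_i(1+x_i^2/\sigma_i^2)^4$, with $\beta_i\ge0$ and $\sum_i\beta_i\lesssim\chi^2T$, such that
\[
\Xi=\sup_{\substack{x,v\in V\\ \|x\|_\infty\le1/2,\ \|v\|_\infty\le s}}\Bigl\{\sum_t\bigl(\varphi_t(x,v)-\E[\varphi_t(x,v)]\bigr)-\tfrac14\|v\|_J^2-P(x)\Bigr\}
\]
satisfies $\E[\Xi]\le C\chi^2T$.
\end{lemma}

\emph{Step 4: conclusion.} Let $\theta^0$ be $\ts+X$ shifted to have zero sum. Then $\|\theta^0-\ts\|_\infty\le1$, so $\theta^0\in\Theta$. Take a piece $v$ from Lemma~\ref{lem:slice} and shift it into $V$, so that $\|v\|_\infty\le s$. By shift invariance,
\[
0\le\nabla\ell(\ts+X+v)^\top v=Z^\top Jv+\sum_t\varphi_t(X,v).
\]
For fixed $x$ and $v$ we have $\sum_t\E[\varphi_t(x,v)]=\mu(x+v)^\top v$. By \eqref{eq:drift}, Cauchy--Schwarz and $\sum_t\E[N_t(x)^4]\le Q(x)$, this is at most
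\[
-(x+v)^\top Jv+CQ(x)^{1/2}\|v\|_L+Cs\|v\|_L^2 .
\]
It follows that
\[
\bigl(\tfrac34-Cs\chi\bigr)\|v\|_J^2\le\bigl(\|Z-X\|_J+C\sqrt{\chi Q(X)}\bigr)\|v\|_J+P(X)+\Xi .
\]
Choose $s=c/\chi$ with $c$ small. Then every piece satisfies $\|v\|_J^2\lesssim\Omega$, where
\[
\Omega=\|Z-X\|_J^2+\chi Q(X)+P(X)+\Xi .
\]
Here $P(X)+\Xi\ge0$, as is seen by taking $v=0$ in the supremum. By \eqref{eq:mom}, \eqref{eq:clip} and Lemma~\ref{lem:fluct}, $\E[\Omega]\lesssim\chi^2T$. There are at most $Cb\chi$ pieces, so $\E\|\hth-\theta^0\|_J^2\lesssim b^2\chi^4T$. Together with \eqref{eq:clip} and $T\le2\tr J^\dagger$, this proves \eqref{eq:main}. \qed

\subsection{Lower Bounds}

The leading term of \eqref{eq:mse} cannot be improved by any estimator.

\begin{theorem}\label{thm:lower}
Assume {\bf B2} and {\bf B3}, and suppose that $\rho=(\chi h^2/\lambda_2(J))^{1/3}\le1/2$. Then every estimator $\widetilde\theta$ satisfies
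\[
\sup_{\theta\in\Theta:\ \|\theta-\ts\|_\infty\le2\rho/h}\E_\theta[\mse(\widetilde\theta,\theta)]\ge\frac1{1+C\rho}\,\frac{\tr J^\dagger}n .
\]
\end{theorem}

\begin{proof}
Take $h=1$. By \eqref{eq:lip}, \eqref{eq:ratio} and $L\preceq\chi J$,
\begin{equation}\label{eq:stable}
J(\ts+x)\preceq(1+C\sqrt\chi\,\|x\|_\infty)\,J\qquad\text{if }\sqrt\chi\,\|x\|_\infty\le1 .
\end{equation}
Let $a=\rho/\sqrt\chi$. Give $x$ independent coordinates with density $a^{-1}\cos^2(\pi z/(2a))$ on $[-a,a]$, whose Fisher information is $\pi^2/a^2=\pi^2\rho\lambda_2(J)$. Let $\theta$ be $\ts+x$ shifted to have zero sum; it lies in the stated neighborhood. The van Trees inequality \citep{GL}, applied along the eigenvectors of $J$ orthogonal to $\one$, bounds the Bayes risk for $\|\widetilde\theta-\theta\|_2^2$ from below by
\[
\sum_{i=2}^n\frac1{(1+C\rho)\lambda_i(J)+\pi^2\rho\lambda_2(J)}\ge\frac{\tr J^\dagger}{1+C'\rho}. \qedhere
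\]
\end{proof}

The dependence on $\lambda_2(J)$ in Theorem~\ref{thm:main} is also unavoidable.

\begin{theorem}\label{thm:sharp}
Consider the Bradley--Terry model with $b=2$. For every $\lambda>0$ there is a sequence of fixed designs and parameters $\ts\in\{-1,0,1\}^n$ with $\lambda_2(J)\asymp\lambda$, $\tr(J^\dagger)/n\to0$ and
\[
\liminf\frac{\E[\mse(\hth,\ts)]}{\tr(J^\dagger)/n}\ge1+\frac c\lambda .
\]
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. Thus the worst ratio of the error to the Cram\'er--Rao bound, over designs with $\lambda_2(J)\asymp\lambda$, is of order $1+1/\lambda$. It tends to one if and only if $\lambda\to\infty$.

\section{Discussion of Results}\label{sec:disc}

We now let the comparison sets be uniformly random of size $k$, with $n\ge k$ even and $f$ as in Proposition~\ref{prop:lc}(i). Define
\[
\Gamma_{F,k}(b)=\sup_{\theta\in\Theta}\frac m{n^2}\tr J(\theta)^\dagger ,
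\]
which does not depend on $m$. For fixed $F$, $k$ and $b>0$, the minimax mean squared error over $\Theta$ is
\[
(1+o(1))\,\Gamma_{F,k}(b)\,\frac nm\qquad\text{as }m/n\to\infty,\text{ uniformly in }n .
\]
Indeed, $\lambda_2(J)\to\infty$ by Proposition~\ref{prop:lc}. The upper bound is Theorem~\ref{thm:main} for a slightly larger box. The lower bound is Theorem~\ref{thm:lower} at the points $(1-a)\theta$ for small $a>0$, combined with \eqref{eq:stable} for the larger box.

At $b=0$ we have $\Gamma_{F,k}(0)=(1-1/n)^2\gamma_{F,k}$, where $\gamma_{F,k}=1/(k(k-1)w^\star(k))$ is the parameter by which \citet{VY} measure the benefit of larger sets. The constants in their conditions also depend on $k$, and for $b>0$ this changes the picture.

\begin{proposition}\label{prop:size}
The following hold uniformly in $k$ and $n$.
\begin{itemize}
\item[(i)] For the Luce model with unit scale, $\Gamma_{F,k}(b)\asymp1$, with constants depending on $b$.
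\item[(ii)] For standard Gaussian noise, $\Gamma_{F,k}(b)\asymp e^{2b\sqrt{2\log k}}/\log k$, with constants depending on $b$.
\item[(iii)] For uniform noise on $[-1,1]$ and $b\le1/2$, we have $k^{-2}e^{kb/2}\lesssim\Gamma_{F,k}(b)\lesssim k^{-2}e^{2kb}$.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:size}. With light-tailed noise a weak item almost never wins a large comparison, so little is learned about it. For uniform noise and $n\gtrsim1/b$, the best size is $k\asymp1/b$, and the minimax error is then of order $b^2n/m$.

\section{Conclusion}\label{sec:conc}

The error of maximum likelihood in a Thurstone choice model is determined by the whole spectrum of the Fisher information. Algebraic connectivity decides only whether this first-order formula applies. A designer who keeps $\lambda_2(J)$ large should therefore minimize $\tr J^\dagger$, and should choose the size of the comparison sets in view of the range of strengths. We have not optimized the powers of $\chi$ and $bh$ in the remainder.

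\appendix

\section{Background Material}

\paragraph{Gaussian comparison} We use the Sudakov--Fernique inequality in the following form \citep{Cha}. If two Gaussian vectors $Y,Y'$ have the same mean and $\E(Y_a-Y_{a'})^2\le\E(Y'_a-Y'_{a'})^2$ for all $a,a'$, then $\E\max_aY_a\le\E\max_aY'_a$.

\paragraph{Packing and matrix bounds} The next two lemmas adapt arguments of \citet{KL} and \citet{CMP}, respectively.

\begin{lemma}\label{lem:pack}
If $M$ points $z\in V$ with $\|z\|_J\le r$ are at mutual distance at least $\delta$ in the maximum norm, then $\log M\le Cr\sqrt T/\delta$.
\end{lemma}

\begin{proof}
The open cubes of half-side $\delta/2$ around the points are disjoint. For $a>0$, a change of variables and Jensen's inequality give
\[
\Pr[\|aU-z\|_\infty<\delta/2]\ge e^{-r^2/(2a^2)}\,\Pr[\|aU\|_\infty<\delta/2].
\]
By the inequality of \citet{Sid}, the last probability is at least $\prod_i\Pr[|aU_i|<\delta/2]$. A standard normal $\xi$ satisfies $\Pr[|\xi|<x]\ge e^{-C/x^2}$ for all $x>0$, so this product is at least $e^{-Ca^2T/\delta^2}$. Thus $\log M\le r^2/(2a^2)+Ca^2T/\delta^2$, and we optimize over $a$.
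\end{proof}

\begin{lemma}\label{lem:barrier}
Let $W_1,\dots,W_d$ be independent centered Gaussian vectors with covariances $\Sigma_i$, and let $B_0\succ0$. There are random variables $D_i>0$ with
\[
\sum_i\frac{W_iW_i^\top}{D_i}\preceq B_0+\sum_i\Sigma_i,\qquad\E[D_i^2]\lesssim1+\bigl(\tr(\Sigma_iB_0^{-1})\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Define successively
\[
A_i=B_{i-1}+\Sigma_i,\qquad\varrho_i=W_i^\top A_i^{-1}W_i,\qquad D_i=3+2\varrho_i,\qquad B_i=A_i-W_iW_i^\top/D_i .
\]
Since $\varrho_i<D_i$, every $B_i$ is positive definite. For $i=d$ this is the first claim.

Fix $l$, and let $\phi_i=\tr(\Sigma_lB_i^{-1})$ and $\phi_i'=\tr(\Sigma_lA_i^{-1})\le\phi_{i-1}$. By the Sherman--Morrison formula,
\[
0\le\phi_i-\phi_i'=\frac{W_i^\top A_i^{-1}\Sigma_lA_i^{-1}W_i}{3+\varrho_i}\le\phi_i' .
\]
Let $\E_i$ denote expectation over $W_i$. Since $A_i^{-1}\Sigma_iA_i^{-1}\preceq B_{i-1}^{-1}-A_i^{-1}$, we have $\E_i[\phi_i-\phi_i']\le(\phi_{i-1}-\phi_i')/3$. Hence
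\[
\E_i[\phi_i^2]\le\phi_i'^2+3\phi_i'\,\E_i[\phi_i-\phi_i']\le\phi_i'\phi_{i-1}\le\phi_{i-1}^2 .
\]
Finally, $\E_l[\varrho_l^2]\le3\phi_l'^2\le3\phi_{l-1}^2$, so $\E[\varrho_l^2]\le3\phi_0^2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:fluct}}\label{app:fluct}

All suprema are over the set in the lemma, and matrices are viewed as quadratic forms on $V$.

\paragraph{Symmetrization} Let $\alpha=1/(12\chi)$, so that $3\alpha L\preceq J/4$, and let $\Phi_t(x,v)=\varphi_t(x,v)+\alpha N_t(v)^2$. If a tilde denotes an independent copy of the data, then
\[
\sum_t(\varphi_t-\E\varphi_t)-3\alpha\|v\|_L^2=\widetilde\E\Bigl[\sum_t(\Phi_t-\widetilde\Phi_t)-\alpha\sum_t\bigl(N_t(v)^2+\widetilde N_t(v)^2\bigr)-\alpha\|v\|_L^2\Bigr].
\]
Exchanging an observation with its copy changes only the sign of $\Phi_t-\widetilde\Phi_t$. We may therefore insert independent random signs, split the supremum in two, and replace the signs by standard normal variables $\xi_t$ using Jensen's inequality. With $\|v\|_*^2=\|v\|_L^2+2\|v\|_{\widehat L}^2$, this gives
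\begin{equation}\label{eq:sym}
\E[\Xi]\le2\,\E\sup\Bigl\{\sqrt{\pi/2}\sum_t\xi_t\Phi_t(x,v)-\frac\alpha2\|v\|_*^2-\frac12P(x)\Bigr\}.
\end{equation}
We now condition on the data.

\paragraph{An elementary inequality} For $\sigma>0$ let $\psi(z)=(\sigma,z,z^2/\sigma)$. If $|a|\le|a'|$, then
\begin{equation}\label{eq:parab}
|a||z-z'|+|a-a'||z'|\le9E,\qquad\text{where }E=\|a\psi(z)-a'\psi(z')\|_2 .
\end{equation}
Since $|a||z-z'|\le E+|a-a'||z'|$, it suffices to show that $|a-a'||z'|\le4E$. This is clear if $a'=0$, and it follows from the first coordinate if $|z'|\le\sigma$. Otherwise put $\varepsilon=E/|a'z'|$, $r=a/a'\in[-1,1]$ and $u=z/z'$. The other two coordinates give $|ru-1|\le\varepsilon$ and $|ru^2-1|\le\varepsilon$. If $\varepsilon\ge1/2$, then $1-r\le4\varepsilon$. If $\varepsilon<1/2$, then $r=(ru)^2/(ru^2)\ge1-3\varepsilon$. This proves \eqref{eq:parab}. We write $\psi_i$ for $\psi$ with $\sigma=\sigma_i$.

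\paragraph{Increments} Fix $t$ and write $y=y_t$. Extend the matrix of {\bf B2} by setting $\kappa_{yj}=\kappa_j$; its entries then sum to at most $2$. By shift invariance,
\[
\varphi_t(x,v)=\sum_{j\in S_t\setminus\{y\}}v_{yj}\,d_j(x+v),\qquad d_j(z)=(g_t(0)-g_t(z))_j .
\]
Take two points $(x,v)$ and $(x',v')$, and let
\[
\nu=\min(\|v-v'\|_\infty,\|v\|_\infty),\qquad\nu'=\min(\|v-v'\|_\infty,\|v'\|_\infty).
\]
Note that $\|v-v'\|_\infty\le2\max(\nu,\nu')$.

Consider an index $j$ for which $a=v_{yj}$ and $a'=v'_{yj}$ satisfy $|a|\le|a'|$; the other indices are treated symmetrically. Then $|a-a'|\le4\nu'$. By {\bf B2} and \eqref{eq:parab},
\begin{align*}
|a\,d_j(x+v)-a'd_j(x'+v')|&\le|a|\,|d_j(x+v)-d_j(x'+v')|+|a-a'|\,|d_j(x'+v')|\\
&\le9\sum_{i\in S_t\setminus\{o\}}\kappa_{ij}\|a\psi_i(x_i)-a'\psi_i(x_i')\|_2\\
&\quad+2\kappa_j\min(|a|,|a'|)\,\|v-v'\|_\infty+4\nu'\sum_{i\in S_t\setminus\{y\}}\kappa_{ij}|v'_{yi}| .
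\end{align*}
Summed over all $j$, the terms in the last line are at most $C(\nu N_t(v)+\nu'N_t(v'))$ by Cauchy--Schwarz. The same bound holds for $|N_t(v)^2-N_t(v')^2|$: if $N_t(v)\ge N_t(v')$, then $N_t(v)-N_t(v')\le2\nu$, and symmetrically.

For $i\ne o$, define the quadratic form
\[
\|v\|_{\Sigma_i}^2=\sum_{t:\,i\in S_t}\ \sum_{j\in S_t\setminus\{y_t\}}\kappa^t_{ij}v_{y_tj}^2 ,
\]
where $\kappa^t$ is the extended matrix of observation $t$. Then $\sum_i\Sigma_i\preceq2\widehat L$. Let $\psi_i^r$, $r=1,2,3$, be the coordinates of $\psi_i$. Another application of Cauchy--Schwarz gives
\begin{equation}\label{eq:incr}
\sum_t|\Phi_t(x,v)-\Phi_t(x',v')|^2\lesssim\sum_{r,i}\|\psi_i^r(x_i)v-\psi_i^r(x_i')v'\|_{\Sigma_i}^2+\nu^2\|v\|_{\widehat L}^2+\nu'^2\|v'\|_{\widehat L}^2 .
\end{equation}

\paragraph{Two comparison processes} Let $W_i^r$ be independent centered Gaussian vectors with covariances $\Sigma_i$, and let
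\[
Y_1(x,v)=\sum_{r,i}\psi_i^r(x_i)\,v^\top W_i^r .
\]
The variance of its increment is the first term on the right of \eqref{eq:incr}. Let $\zeta_i=(1+x_i^2/\sigma_i^2)^2$, so that $\|\psi_i(x_i)\|_2^2\le\sigma_i^2\zeta_i$. We apply Lemma~\ref{lem:barrier} with $B_0=L$ for each $r$, and then Cauchy--Schwarz:
\begin{equation}\label{eq:Y1}
|Y_1(x,v)|\lesssim\|v\|_*\Bigl(\sum_{r,i}D_i^r\sigma_i^2\zeta_i\Bigr)^{1/2}.
\end{equation}
Since $L\succeq J$, we have $\tr(\Sigma_iL^{-1})\le\omega_i:=\sum_{t,j}\kappa^t_{ij}R_{y_tj}$. Averaging over the data as well, we obtain $\E[(D_i^r)^2]\lesssim\tau_i^2$, where $\tau_i^2=\E[(1+\omega_i)^2]$.

For the other two terms of \eqref{eq:incr}, let $\delta_l=2^{-l}s$ for $l\ge0$. For each $l$ we build a finite net of $\{v\in V:\|v\|_\infty\le s\}$. Start with $z_0=0$. Let $z_j$ minimize $\|z\|_J$ among the points whose distance from each of $z_0,\dots,z_{j-1}$ in the maximum norm is at least $\delta_l$. Let $\pi_l(v)$ be the first $j$ with $\|v-z_j\|_\infty<\delta_l$. The points $z_0,\dots,z_{\pi_l(v)}$ have $J$-norm at most $\|v\|_J$, so Lemma~\ref{lem:pack} gives
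\[
\log(1+\pi_l(v))\lesssim\|v\|_J\sqrt T/\delta_l .
\]
Let $\xi_{l,j}$, $j\ge1$, be further independent standard normal variables, let $\xi_{l,0}=0$, and put
\[
Y_2(v)=\|v\|_{\widehat L}\sum_{l\ge0}\delta_l\,\xi_{l,\pi_l(v)} .
\]
If $\nu>0$, choose $l$ with $\nu/4<\delta_l\le\nu/2$. Then $\pi_l(v)$ differs from both $0$ and $\pi_l(v')$, so $Y_2(v)-Y_2(v')$ has variance at least $\nu^2\|v\|_{\widehat L}^2/16$. The same holds with $v$ and $v'$ exchanged. The variables $\sup_{j\ge1}|\xi_{l,j}|/\sqrt{\log(1+j)}$ have bounded fourth moments, and $\sum_l\sqrt{\delta_l}\lesssim\sqrt s$. Hence
\begin{equation}\label{eq:Y2}
|Y_2(v)|\le\Lambda\,(s^2T)^{1/4}\,\|v\|_*^{3/2}\quad\text{for all }v,\qquad\text{where }\E[\Lambda^4]\le C .
\end{equation}

\paragraph{Comparison} By \eqref{eq:incr} and the Sudakov--Fernique inequality, we may replace the Gaussian process in \eqref{eq:sym} by $C(Y_1+Y_2)$. It suffices to do so on finite sets of $(x,v)$, because the original process is continuous. By \eqref{eq:Y1}, \eqref{eq:Y2} and Young's inequality,
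\[
C(Y_1+Y_2)-\frac\alpha2\|v\|_*^2\le C'\chi\sum_{r,i}\sigma_i^2\Bigl(\frac{(D_i^r)^2}{\tau_i}+\tau_i\zeta_i^2\Bigr)+C'\chi^3s^2\Lambda^4T .
\]
Take $\beta_i=6C'\chi\sigma_i^2\tau_i$. Then $P(x)/2$ cancels the terms in $\zeta_i^2$, and
\[
\E[\Xi]\le C\chi\sum_i\sigma_i^2\tau_i+C\chi T .
\]

It remains to show that $\sum_i\sigma_i^2\tau_i\lesssim\chi T$. Since $\tau_i\le1+\E[\omega_i]+\operatorname{Var}(\omega_i)^{1/2}$ and $\sigma_i^4\le\sigma_i^2\le G_i$,
\[
\sum_i\sigma_i^2\tau_i\le2T+\sum_iG_i\,\E[\omega_i]+\sum_i\operatorname{Var}(\omega_i).
\]
By independence of the observations and Cauchy--Schwarz,
\[
\sum_i\operatorname{Var}(\omega_i)\le\sum_t\E\sum_{i,j}\kappa_{ij}^tR_{y_tj}^2\le2\sum_{i<j}c_{ij}R_{ij}^2 .
\]
Using $G_i\le G_{y_t}+R_{y_ti}$ and the symmetry of the matrix in {\bf B2},
\[
\sum_iG_i\,\E[\omega_i]\le\sum_t\E\sum_j\kappa_j^t\bigl(2G_{y_t}R_{y_tj}+R_{y_tj}^2\bigr)\le3\sum_{i<j}c_{ij}R_{ij}(G_i+G_j).
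\]
Both sums are at most $C\chi T$ by Lemma~\ref{lem:res}. \qed

\section{Proof of Proposition~\ref{prop:lc}}\label{app:lc}

\paragraph{Part (i)} Fix $S$ of size $k$. For nonempty $A\subseteq S$, let
\[
u_A(\theta)=\int\prod_{i\in A}f(z-\theta_i)\prod_{l\in S\setminus A}F(z-\theta_l)\,dz .
\]
These functions are shift invariant, $u_{\{y\}}=p_y$, and $\partial_lu_A=-u_{A\cup\{l\}}$ for $l\in S\setminus A$.

We may assume that $f$ is smooth and positive. Indeed, convolution with a Gaussian preserves log-concavity. As its variance tends to zero, every $u_A$ converges uniformly, because $f$ is bounded and the densities converge in $L^1$. Hence $p_y$, $\nabla p_y$ and $h_k$ converge, and the inequalities below that involve only these quantities and the $u_A$ pass to the limit. So does {\bf B1}, since the Hessians are bounded by \eqref{eq:hess}.

\emph{Condition {\bf B1}.} By log-concavity, $f'/f$ and $r_i(z)=f(z-\theta_i)/F(z-\theta_i)$ are nonincreasing. Let $\E_A$ denote the average over $z$ with density proportional to the integrand of $u_A$. For $y\in A$ we have $\partial_y\log u_A=\E_A[-(f'/f)(z-\theta_y)]$. The density of $\E_A$ is that of $\E_{\{y\}}$ times a nonincreasing function. Chebyshev's integral inequality therefore gives
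\begin{equation}\label{eq:tilt}
\partial_y\log u_A\le\partial_y\log p_y .
\end{equation}
Fix $y$ and let $a_j=u_{\{y,j\}}/p_y=-\partial_j\log p_y$. For distinct $y,i,j$,
\begin{align*}
\partial_y\partial_j\log p_y&=a_j\bigl(\partial_y\log p_y-\partial_y\log u_{\{y,j\}}\bigr)\ge0,\\
\partial_i\partial_j\log p_y&=u_{\{y,i,j\}}/p_y-a_ia_j=\operatorname{Cov}_{\{y\}}(r_i,r_j)\ge0 .
\end{align*}
So $-\nabla^2\log p_y$ is a Laplacian, and integration along a segment gives {\bf B1}.

\emph{Condition {\bf B2}.} These signs show that $\partial_y\log p_y=\sum_ja_j$ is largest on the box when $\theta_y=-b$ and all other strengths equal $b$. Its value there is $h_k$. By \eqref{eq:tilt}, the positive entries of $\nabla\log u_A$ sum to at most $|A|h_k$, while all its entries sum to zero. Thus
\begin{equation}\label{eq:loglip}
|\log u_A(\theta)-\log u_A(\theta')|\le|A|\,h_k\osc(\theta-\theta')
\end{equation}
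on the box. For distinct $y,i,j$ we also obtain
\begin{equation}\label{eq:hess}
|\partial_j^2\log p_y|=a_j(\partial_j\log u_{\{y,j\}}+a_j)\le2h_ka_j,\qquad
|\partial_i\partial_j\log p_y|\le\frac{u_{\{y,i,j\}}}{p_y},\qquad
\sum_{i\ne y,j}\frac{u_{\{y,i,j\}}}{p_y}\le2h_ka_j .
\end{equation}
The last inequality holds because $\sum_{i\ne y,j}u_{\{y,i,j\}}=(\partial_y+\partial_j)u_{\{y,j\}}$.

Evaluating at $\ts$, set $\kappa_{jj}=2e^8h_ka_j$ and $\kappa_{ij}=e^8u_{\{y,i,j\}}/p_y$ for $i\ne j$. Let $h=2e^4\bar h$. Then $h_ka_j\le\kappa_j\le4e^8h_ka_j$, so $\sum_j\kappa_j\le h^2$. By \eqref{eq:loglip} and \eqref{eq:hess}, $|\partial_i\partial_j\log p_y(\ts+x)|\le\kappa_{ij}$ whenever $\|x\|_\infty\le1/h$. With shift invariance, this gives {\bf B2}.

\emph{Condition {\bf B3}.} We have $(g_y^\top v)^2=(\sum_ja_jv_{yj})^2\le h_k\sum_ja_jv_{yj}^2\le N_y(v)^2$. Let $\mathcal W(v)=\sum_{i<j}u_{\{i,j\}}v_{ij}^2$, so that $\sum_yp_yN_y(v)^2\le8e^8h_k\mathcal W(v)$. When $y$ is drawn from the choice probabilities,
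\[
\mathcal W(v)=\operatorname{Cov}(v_y,g_y^\top v),\qquad\operatorname{Var}(v_y)=\sum_{i<j}p_ip_jv_{ij}^2\le\mathcal W(v)/\eta_k .
\]
Cauchy--Schwarz and $p_y\ge q_k(-2b)$ now give, at every point of the box,
\[
\|v\|_{J_S}^2\ge\eta_k\mathcal W(v)\ge\eta_k^2\operatorname{Var}(v_y)\ge w_b(k)\|v\|_{L_S}^2 .
\]
This argument needs no smoothing. It proves {\bf B3} with $\chi=8e^8\max_kh_k/\eta_k$, and also $J(\theta)\succeq\frac mnL_{w_b}$.

\emph{The bound on $\eta_k$.} Let $F_S(z)=\prod_{l\in S}F(z-\theta_l)$, so that $p_i=\int r_iF_S$ and $u_{\{i,j\}}=\int r_ir_jF_S$. For any $z_0$, Chebyshev's integral inequality on $(-\infty,z_0]$ gives
\begin{equation}\label{eq:cheb}
u_{\{i,j\}}\ge\frac{p_i^-p_j^-}{\Psi(z_0)},\qquad\text{where }\ p_i^-=\int_{-\infty}^{z_0}r_iF_S,\quad\Psi(z_0)=\int_{-\infty}^{z_0}F_S .
\end{equation}
Take $z_0=b+z_k$, where $F(z_k)=1-1/k$. By log-concavity, the ratio of $r_iF_S$ to $f(z-b)F(z-b)^{k-1}$ is nonincreasing. Hence $p_i^-/p_i\ge F(z_k)^k\ge1/4$. Also,
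\[
\Psi(z_0)\le2b+\int_{-\infty}^{z_k}F^k\le2b+\frac1{kf(z_k)},
\]
since $f/F\ge f(z_k)$ to the left of $z_k$. The function $f\circ F^{-1}$ is concave, so Jensen's inequality gives
\[
q_k'(0)=\int_0^1f(F^{-1}(u))\,(k-1)u^{k-2}\,du\le f(z_k).
\]
Next, $q_k'(-x)=(k-1)\int f(z+x)f(z)F(z)^{k-2}dz\le q_k'(0)$ for $x\ge0$, by Cauchy--Schwarz and monotonicity of $F$. Therefore
\[
\frac1{kf(z_k)}\le\frac{q_k(0)}{q_k'(0)}\le\frac{q_k(-2b)+2b\,q_k'(0)}{q_k'(0)}\le\frac1{h_k}+2b .
\]
By \eqref{eq:cheb}, $1/\eta_k\le16(4b+1/h_k)$. Since $b\bar h\ge1$, it follows that $\chi\lesssim b\bar h$.

\paragraph{Part (ii)} By {\bf A1}, $-\nabla^2\log p_{y,S}$ is a Laplacian, which gives {\bf B1}. From $J_S=-\sum_yp_{y,S}\nabla^2\log p_{y,S}$ we get $J_S(\ts)\succeq A_1A_3J_S(0)=A_1A_3w^\star(|S|)L_S$. The first two derivatives of $\log p_{y,S}$ are bounded on the box. So {\bf B2} and the first part of {\bf B3} hold with all $\kappa_{ij}$ equal to a large constant and with $h\ge1/\delta$ large enough. The second part of {\bf B3} follows because $w^\star(k)>0$. \qed

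\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Let $p(z)=1/(1+e^{-z})$ and $\iota=p'(1)$. Let $d\to\infty$ and $\nu=\lceil\sqrt{d/\lambda}\rceil$. The design has $\nu$ blocks. Block $r$ consists of two anchors $a_r$ and $a_r'$, of strengths $-1$ and $1$, and $d^2$ middle items of strength $0$. Each middle item is compared $d$ times with each anchor of its block. For $r<\nu$, the anchors $a_r'$ and $a_{r+1}$ are compared $d^3$ times. Thus $n=\nu(d^2+2)$.

\paragraph{The spectrum} Any two anchors are at resistance $O(\nu/d^3)$. Splitting a unit flow from a middle item $i$ equally between its two anchors shows that $R_{i,a_1}\le(1+o(1))/(2\iota d)$. Hence
\begin{equation}\label{eq:extr}
\frac{\tr J^\dagger}n\le\frac1n\sum_iR_{i,a_1}\le\frac{1+o(1)}{2\iota d}.
\end{equation}
Comparing each middle item with an anchor of its block gives
\[
\sum_i(v_i-v_{a_1})^2\lesssim\Bigl(\frac1d+\frac{n\nu}{d^3}\Bigr)\|v\|_J^2,
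\]
so $\lambda_2(J)\gtrsim d/\nu^2$. The test vector equal to $r$ on block $r$ gives the reverse inequality. Thus $\lambda_2(J)\asymp\lambda$.

\paragraph{The estimator} In a given block, let $X_l$ be the frequency with which middle item $l$ beats $a_r$, and let $Y_l$ be the frequency with which it loses to $a_r'$. A bar denotes an average over $l$. By the Hoeffding and Chebyshev inequalities, the following hold in all blocks simultaneously with probability tending to one:
\begin{itemize}
\item all $X_l$ and $Y_l$ are within $d^{-1/3}$ of $p(1)$;
\item $\overline X$, $\overline Y$ and the frequencies on the links between blocks are within $d^{-5/4}$ of their means;
\item $\overline{(X-Y)^2}=(1+o(1))\,2\iota/d$.
\end{itemize}
On this event every compared pair has both outcomes, so the unconstrained maximizer of $\ell$ exists and is unique up to a shift. It can be computed separately on each block and each link. On a link, the error in the fitted difference is $o(1/d)$.

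In a block, write the fitted differences on the two edges of item $l$ as $z+e_l$ and $z-e_l$. The likelihood equations are
\[
p(z+e_l)-p(z-e_l)=X_l-Y_l,\qquad\overline{p(z+e)+p(z-e)}=\overline X+\overline Y .
\]
The first shows that $p(z\pm e_l)$ is within $2d^{-1/3}$ of $p(z)$. The second then gives $z=1+o(1)$, and so $\max_l|e_l|=o(1)$. Expanding the first equation gives $2p'(z)e_l=X_l-Y_l+O(|e_l|^3)$, whence
\[
\overline{e^2}=\frac{1+o(1)}{2\iota d},\qquad\overline e=o(1/d).
\]
Expanding the second gives $2p(z)+p''(z)\overline{e^2}=2p(1)+o(1/d)$. Therefore
\[
z=1+\frac{c_0+o(1)}d,\qquad c_0=-\frac{p''(1)}{4\iota^2}>0 .
\]

The mean error of the middle items thus increases by $(2c_0+o(1))/d$ from each block to the next. Since $\nu/d\to0$, all errors of the centered maximizer are $o(1)$. It therefore lies in $\Theta$ and equals $\hth$. Adding the variances within and between blocks, we obtain on this event
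\[
\mse(\hth,\ts)\ge(1+o(1))\Bigl(\frac1{2\iota d}+\frac{c_0^2\nu^2}{3d^2}\Bigr)=\frac{1+o(1)}{2\iota d}\Bigl(1+\frac{2\iota c_0^2}{3\lambda}\Bigr).
\]
Comparison with \eqref{eq:extr} completes the proof. \qed

\section{Proof of Proposition~\ref{prop:size}}\label{app:size}

We first show that
\begin{equation}\label{eq:gamma}
\frac1{16\,k\,h_k^2\,\bar p}\le\Gamma_{F,k}(b)\le\frac1{(k-1)\,\eta_k^2\,q_k(-2b)},\qquad
\bar p=\int f(z)\Bigl(\frac{F(z)+F(z-2b)}2\Bigr)^{k-1}dz .
\end{equation}
The upper bound follows from $J(\theta)\succeq\frac mnL_{w_b}$, since the nonzero eigenvalues of the latter matrix equal $mk(k-1)w_b(k)/(n-1)$.

For the lower bound, give half of the items strength $b$ and the others strength $-b$. By Maclaurin's inequality, a weak item $i$ wins a random set that contains it with probability at most $\bar p$. By Appendix~\ref{app:lc}, $|\partial_i\log p_y|\le h_k$ for all $y$, so
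\[
(J_S)_{ii}\le h_k\sum_y|\partial_ip_y|=2h_k\,\partial_ip_i\le2h_k^2p_i .
\]
Thus $J_{ii}\le2h_k^2\bar p\,mk/n$. Cauchy--Schwarz gives $J_{ii}J_{ii}^\dagger\ge(1-1/n)^2\ge1/4$, and summing over the weak items proves \eqref{eq:gamma}.

\paragraph{Luce model} Use $\eta_k=1$, $h_k\le1$, $\bar p\le1/k$ and $q_k(-2b)\ge e^{-2b}/k$.

\paragraph{Gaussian noise} Here constants depend on $b$. Let $M_k$ be the maximum of $k$ independent standard normal variables. Then $q_k(-x)=k^{-1}e^{-x^2/2}\,\E[e^{-xM_k}]$ and $\E[M_k]=\sqrt{2\log k}+O(1)$. Jensen's inequality and Gaussian concentration give, for bounded $x\ge0$,
\[
q_k(-x)\asymp k^{-1}e^{-x\sqrt{2\log k}} .
\]
By concavity of $\log q_k$, we have $h_k\le\log q_k(-2b)-\log q_k(-2b-1)\lesssim\sqrt{\log k}$. The number $\bar p$ is the winning probability of a weak item whose rivals are independently strong with probability $1/2$. Hoeffding's inequality therefore gives $\bar p\le q_{\lceil k/4\rceil}(-2b)+e^{-(k-1)/8}\lesssim q_k(-2b)$.

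It remains to show that $\eta_k\gtrsim\sqrt{\log k}$. By Proposition~\ref{prop:lc} we may assume that $k$ is large. Let $\eta=\frac12\sqrt{\log k}$, and choose $z_0$ in \eqref{eq:cheb} so that $\Psi(z_0)=1/\eta$. By concentration,
\[
\Psi(\sqrt{\log k}-b)\le\E(\sqrt{\log k}-M_k)_+<1/\eta .
\]
Hence $z_0-\theta_i\ge\sqrt{\log k}-2b\ge\eta$ for every $i$. The Gaussian tail bound gives
\[
p_i-p_i^-\le1-F(z_0-\theta_i)\le r_i(z_0)/\eta=r_i(z_0)\Psi(z_0)\le p_i^- .
\]
So $p_i^-\ge p_i/2$, and $\eta_k\ge\eta/4$ by \eqref{eq:cheb}.

\paragraph{Uniform noise} Here $q_k(-x)=(1-x/2)^k/k$, so $h_k=k/(2-2b)\asymp k$ and $1/\eta_k\lesssim b+1/k$. From $F(z-2b)\le(1-b)F(z)$ we get $\bar p\le(1-b/2)^{k-1}/k$. Then \eqref{eq:gamma} gives
\[
k^{-2}(1-b/2)^{-(k-1)}\lesssim\Gamma_{F,k}(b)\lesssim k^{-2}(1+kb)^2(1-b)^{-k},
\]
which implies the claim for $b\le1/2$. \qed

\end{document}
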